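# Computing reduced forms of linear differential systems: linear algebra and polynomial bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreyfus and Weil reduce a block-triangular differential system whose diagonal is already reduced, using parameters and Gröbner bases. We show that the off-diagonal part can be treated first, with rational solutions and linear algebra only, for any number of blocks. For rational functions over a number field, this takes time polynomial in the size of the system and in a bound for its exponents. We then remove the hypothesis on the diagonal. Whenever a reduction matrix exists over $\overline{\mathbb Q}(x)$, we find one with polynomially many operations on constants. For an arbitrary Galois group, an algebraic reduction matrix is obtained from the Lie algebra in polynomial time.

## Introduction

Let $k$ be a differential field of characteristic zero whose field of constants $C$ is algebraically closed. To $A\in M_n(k)$ we attach the system $[A]:Y'=AY$, its differential Galois group $G$, and the Lie algebra $\mathfrak g$ of $G$. The substitution $Y=PZ$ replaces $A$ by $P[A]=P^{-1}AP-P^{-1}P'$. By a theorem of Kolchin and Kovacic, some $P\in \mathrm{GL}_n(\bar k)$ satisfies $P[A]\in\mathfrak g(\bar k)$. Such a *reduction matrix* contains more information than $\mathfrak g$: it turns the algebraic relations among solutions into relations with constant coefficients.

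**Goal of the paper.** The main theorem of Dreyfus and Weil [DW, Theorem 4.4] computes a reduction matrix for a triangular system with two blocks. It assumes that $k$ is a $\mathcal C^1$-field and that the block diagonal is reduced. The procedure introduces parameters, minimises ranks with Gröbner bases, and has no complexity bound. We prove the following.

1. Suppose only that the block diagonal $[A_0]$, with $r$ blocks, is completely reducible. With $r$ computations of rational solutions and linear algebra, we find $P\in\mathrm{GL}_n(k)$ such that $PQ$ reduces $[A]$ for *every* $Q$ that reduces $[A_0]$ (Theorem 2.3). This solves the problem of [DW] without Gröbner bases or the $\mathcal C^1$ hypothesis (Corollary 2.4).

2. Over $K(x)$, with $K$ a number field, the triangularisation and $P$ are computed in deterministic time polynomial in the size of $A$ and in a bound $\mathcal E$ for its exponents. So is a reduction matrix in the setting of [DW]. For any system, once $\mathfrak g$ is given, the same bound holds for an algebraic reduction matrix, represented by a differential system that it satisfies (Theorem 5.3).

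3. A reduction matrix exists over $\overline{\mathbb Q}(x)$ exactly when $G$ is connected. In this whole range we compute one from $A$ and $\mathcal E$ alone. The cost is polynomially many operations on constants and two lattice computations (Theorem 6.4).

Examples show that the dependence on $\mathcal E$ is necessary. They also show that the third result cannot become a bound on bit complexity with output in one number field, since that field may need exponential degree. For disconnected $G$, we do not bound the cost of finding $\mathfrak g$, and our algebraic extension need not be minimal.

**Algorithms for the Galois group.** Compoint and Singer [CS] compute $G$ for completely reducible systems. Berman and Singer [BS] and Bertrand [Be] treat extensions of one such system by another. Hrushovski [Hr] gave a general algorithm, whose bounds were improved in [Fe, AMP]. The degree bound of [AMP] is exponential in $n$.

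**Algorithms for reduced forms.** Reductive groups are treated in [ACW], absolutely irreducible systems in [BCDW1], and abelian diagonals in [ADW]. As noted in [BCDW2, §3.2], reduction over the minimal field requires a rational point on a variety; that paper enlarges the field to avoid this problem. We know of no earlier polynomial bound for computing a reduction matrix.

**Ideas from earlier work.** In §2, the passage to the abelianised unipotent radical goes back to Kovacic [Ko], and the abelian case is close to [BS, Be]. Working modulo derivatives is the principle of Hermite reduction; see [BCLS]. Section 3 is an explicit differential counterpart of the reduction of torsors to finite subgroups [CGR]. The estimates of §5.1 are variants of Fuchs' relation and Shidlovskii's lemma; see [BB, BRS].

In §6, the use of a tensor square is related to [ZZ], and Chevalley generators are used for reduction in [BCDW1]. Splitting an algebra through the global sections of a maximal order is the method of Ivanyos, Kutas and Rónyai [IKR] for matrix algebras. Our local orders come from the classical untwisting of loop algebras [Kac, Chapter 8].

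**Structure of the paper.** Section 1 fixes notation. Sections 2 and 3 treat the off-diagonal and diagonal parts over any field. Section 4 gives examples. Section 5 proves the bit complexity bounds, and §6 constructs a rational reduction matrix.

## 1. Galois Groups, Katz Algebras and Reduced Forms

### 1.1. The Base Field

In algorithmic statements over a general $k$, we assume that $k$ is effective and that we can compute the rational solutions of a linear differential system. We can then find all $(y,c)\in k^m\times C^t$ with $y'=My+\sum c_ib_i$, by adding the equations $c_i'=0$. Linear relations over $C$ are found with Wronskians.

### 1.2. Differential Galois Theory

Let $L=k(Y)$ be a Picard–Vessiot extension for $[A]$, with fundamental matrix $Y$. We use the following facts from [PS, Chapters 1 and 2].

- **(G1)** We have $\dim G=\operatorname{trdeg}(L/k)$. Submodules of tensor constructions on $[A]$ correspond to $G$-stable spaces of solutions, and morphisms correspond to equivariant maps. The system is completely reducible if and only if $G$ is reductive.
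- **(G2)** If $H$ is a connected algebraic group with Lie algebra $\mathfrak h$ and $A\in\mathfrak h(k)$, we can choose $Y\in H(L)$. Then $G\subset H$.
- **(G3)** The Zariski closure of $Y$ over $k$ is a right $G$-torsor.

Let $\mathrm{Lie}(A)$ be the smallest algebraic Lie algebra $\mathfrak h\subset M_n(C)$ with $A\in\mathfrak h(k)$. The system is *reduced* if $\dim\mathrm{Lie}(A)=\dim G$. The same definition applies over $\bar k$, and $P$ is a reduction matrix when $[P[A]]$ is reduced. The next lemma is known [ACW, BCDW2].

**Lemma 1.1.** *If $[A]$ is reduced, then $G$ is connected and we can take $Y\in G(L)$. In every tensor construction, rational solutions are constant, and each submodule is spanned by a $G$-stable space of constant vectors.*

*Proof.* In (G2), equality of dimensions gives $G=H$. So $Y$ fixes every $G$-invariant vector and preserves the $L$-span of every $G$-stable space. ∎

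The *Katz algebra* [Ka] of $[A]$ is the Lie algebra $\mathfrak G\subset M_n(k)$ such that $\mathfrak G\otimes L=Y\mathfrak g(L)Y^{-1}$. It exists by (G1), does not depend on $Y$, and is stable under $F\mapsto F'-[A,F]$. It commutes with algebraic extension of $k$ and is conjugated by gauge transformations. In the situation of (G2), it lies in $\mathfrak h(k)$.

**Lemma 1.2.** *Let $B\in\mathfrak G$. Then $[A-B]$ has a fundamental matrix $Q$ in the torsor of (G3), and its Katz algebra lies in $\mathfrak G$. If its Galois group is finite, all its fundamental matrices are reduction matrices of $[A]$.*

*Proof.* We have $Y[A-B]=-Y^{-1}BY\in\mathfrak g(L)$. By (G2), this system has a fundamental matrix $Z\in G^\circ(L_1)$, for a Picard–Vessiot extension $L_1/L$. Put $Q=YZ$. Then $Q$ and its images under the Galois group of $[A-B]$ lie in the torsor. So that group is contained in $G$, and its Katz algebra is contained in $\mathfrak G$.

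If the group is finite, $Q$ is algebraic and $Q[A]=Q^{-1}BQ\in\mathfrak g(\bar k)$. Other fundamental matrices differ from $Q$ by a constant factor. ∎

### 1.3. Exponent Bounds

Let $C=\overline{\mathbb Q}\subset\mathbb C$ and $k=C(x)$. Let $\Sigma\subset\mathbb P^1(C)$ be the set of poles of $A\,dx$. At a point $p$, put $z=x-p$, or $z=1/x$ if $p=\infty$.

By [PS, Chapter 3], there is a formal fundamental matrix $Y_p$ such that the entries of $Y_p^{\pm1}$ are finite sums of terms $\exp(q)z^\alpha(\log z)^jf$. Here $q$ is a polynomial without constant term in some $z^{-1/m}$, $\alpha\in C$, and $f\in C((z))$. Let $v_p(y)$ be the least real part of an exponent of $z$ occurring in $y$ outside the exponentials. For a matrix, take the minimum over the entries. Inspection of leading terms gives

$$v_p(y_1y_2)\ge v_p(y_1)+v_p(y_2),\qquad v_p(y)\ge\min\bigl(0,v_p(dy/dz)\bigr).\tag{1}$$

An *exponent bound* is an integer $\mathcal E\ge1$ with $v_p(Y_p^{\pm1})\ge-\mathcal E$ for all $p$. These valuations do not depend on the choice of $Y_p$ and vanish outside $\Sigma$. At a simple pole, it suffices that $\mathcal E$ bound the moduli of the eigenvalues of the residue. We regard $\mathcal E$ as part of the input.

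## 2. Normalisation of the Off-Diagonal Part

Let $A_0$ be block diagonal with $r$ blocks, and assume that its Galois group $G_0$ is reductive. Let $\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_{r-1}$ be the space of constant strictly block lower triangular matrices, graded by subdiagonals. Put

$$\delta F=F'-[A_0,F].$$

By (G1), the differential module $(\mathfrak n(k),\delta)$ is semisimple. Its eigenring $\mathcal R$, the algebra of $k$-linear maps commuting with $\delta$, is therefore a finite-dimensional semisimple $C$-algebra. It contains the projections onto the $\mathfrak n_j(k)$.

### 2.1. A Criterion

**Definition 2.1.** A matrix $B\in\mathfrak n(k)$ is *normal* if $\mathcal RB\cap\delta(\mathfrak n(k))=0$.

**Proposition 2.2.** *Let $B$ be normal. Let $\mathfrak U$ be the Lie algebra generated over $k$ by $B,\delta B,\delta^2B,\dots$ Then the Galois group of $[A_0+B]$ has dimension $\dim G_0+\dim_k\mathfrak U$. Every reduction matrix of $[A_0]$ is a reduction matrix of $[A_0+B]$.*

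*Proof.* Let $L_0=k(Y_0)$ be a Picard–Vessiot extension for $[A_0]$, with $Y_0$ block diagonal. Since $\mathfrak U$ is $\delta$-stable, we have $\mathfrak U\otimes L_0=Y_0\mathfrak u(L_0)Y_0^{-1}$ for a $G_0$-stable Lie algebra $\mathfrak u\subset\mathfrak n$. Put $U=\exp\mathfrak u$ and

$$\tilde B=Y_0[A_0+B]=Y_0^{-1}BY_0\in\mathfrak u(L_0).$$

By (G2), $[\tilde B]$ has a Picard–Vessiot extension $L=L_0(Z)$ with $Z\in U(L)$ and group $U_1\subset U$. The diagonal part of $Y_0Z$ is $Y_0$, so $L/k$ is a Picard–Vessiot extension for $[A_0+B]$. The dimension formula will follow from $U_1=U$.

Let $\mathcal D$ be the space of linear forms $\ell$ on $\mathfrak u$ that vanish on $[\mathfrak u,\mathfrak u]$ and for which $\ell(\tilde B)$ has a primitive in $L_0$. It is $G_0$-stable. Suppose that $U_1\ne U$. As $\mathfrak u$ is nilpotent, some $\ell\neq0$ vanishes on both $[\mathfrak u,\mathfrak u]$ and the Lie algebra of $U_1$. The map $\ell\circ\log$ is a homomorphism $U\to\mathbb G_a$. So $\ell(\log Z)$ is fixed by $U_1$ and has derivative $\ell(\tilde B)$. Hence $\mathcal D\ne0$.

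The annihilator $\mathfrak w$ of $\mathcal D$ corresponds to a submodule $\mathfrak W$ with $[\mathfrak U,\mathfrak U]\subset\mathfrak W\subsetneq\mathfrak U$. Choose a projector $\phi\in\mathcal R$ with kernel $\mathfrak W$, and let $\phi_0$ be the corresponding projector of $\mathfrak n$. The coordinates of $\phi_0|_{\mathfrak u}$ belong to $\mathcal D$. Therefore $\phi(B)=Y_0\phi_0(\tilde B)Y_0^{-1}$ lies in $\delta(\mathfrak n(L_0))$.

It follows that the system $\delta F=t\phi(B)$, $t'=0$ has a full space of solutions over $L_0$. Since $G_0$ is reductive, this space contains an invariant solution with $t=1$. Thus $\phi(B)\in\delta(\mathfrak n(k))$, and normality gives $\phi(B)=0$. Now $\mathfrak W$ is a $\delta$-stable Lie algebra containing $B$, so it contains $\mathfrak U$. This contradiction proves that $U_1=U$.

Finally, let $Q$ reduce $[A_0]$, and put $\mathfrak h=\mathrm{Lie}(Q[A_0])$. By Lemma 1.1 over $\bar k$, we have $Q^{-1}(\mathfrak U\otimes\bar k)Q=\mathfrak v(\bar k)$, where $\mathfrak v$ is a constant Lie algebra of nilpotent matrices normalised by $\mathfrak h$. The Lie algebra $\mathfrak h+\mathfrak v$ is algebraic, of dimension at most $\dim G_0+\dim\mathfrak U$. As

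$$Q[A_0+B]=Q[A_0]+Q^{-1}BQ\in(\mathfrak h+\mathfrak v)(\bar k),$$

this system is reduced. ∎

### 2.2. Computation of the Gauge Transformation

Let $A=A_0+\sum S_j$ with $S_j\in\mathfrak n_j(k)$. We look for $P=I+\sum F_j$ with $P[A]=A_0+\sum B_j$, where $F_j,B_j\in\mathfrak n_j(k)$. On the $j$-th subdiagonal, the identity $P\cdot P[A]=AP-P'$ reads

$$B_j+\delta F_j=R_j,\qquad R_j:=S_j+\sum_{0<i<j}\bigl(S_{j-i}F_i-F_iB_{j-i}\bigr).\tag{2}$$

Start with $\mathcal V_0=\mathcal H_0=0$. For $j=1,\dots,r-1$, proceed as follows.

1. Choose a finite-dimensional $\mathcal R$-submodule $\mathcal V_j$ of $\mathfrak n(k)$ containing $\mathcal V_{j-1}$ and $R_j$, for instance $\mathcal V_{j-1}+\mathcal RR_j$.
2. Compute $\delta^{-1}(\mathcal V_j)$ as in §1.1, and its image $\mathcal D_j=\mathcal V_j\cap\delta(\mathfrak n(k))$.
3. Enlarge $\mathcal H_{j-1}$ to an $\mathcal R$-stable complement $\mathcal H_j$ of $\mathcal D_j$ in $\mathcal V_j$.
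4. Write $R_j=B_j+\delta F_j$ with $B_j\in\mathcal H_j$, and project $B_j$ and $F_j$ onto $\mathfrak n_j(k)$.

Step 3 is possible because $\mathcal H_{j-1}\cap\mathcal D_j=0$ and $\mathcal R$ is semisimple. The conditions on the corresponding projector are linear. The projection in Step 4 belongs to $\mathcal R$, so it preserves both (2) and $\mathcal H_j$.

**Theorem 2.3.** *Let $A$ be block lower triangular with $r$ blocks and completely reducible diagonal $[A_0]$. With $r$ computations of rational solutions and linear algebra, one obtains $P\in I+\mathfrak n(k)$ such that $P[A]=A_0+B$ with $B$ normal. For every reduction matrix $Q$ of $[A_0]$, the matrix $PQ$ reduces $[A]$.*

*Proof.* One system gives $\mathcal R$, and Step 2 is performed $r-1$ times. The matrix $B=\sum B_j$ lies in the $\mathcal R$-module $\mathcal H_{r-1}$, which meets $\delta(\mathfrak n(k))$ in $0$. Apply Proposition 2.2. ∎

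**Corollary 2.4.** *Let $A$ be block lower triangular with reduced diagonal $[A_{\rm diag}]$, not necessarily completely reducible. A reduction matrix in $\mathrm{GL}_n(k)$ is obtained with at most $n$ computations of rational solutions and linear algebra.*

*Proof.* Write $A_{\rm diag}=\sum a_iM_i$, with the $M_i$ constant and the $a_i$ linearly independent over $C$. Let $D$ be the connected group with Lie algebra $\mathrm{Lie}(A_{\rm diag})$. It has the same stable subspaces as the unital algebra generated by the $M_i$.

Filter each block by the powers of the radical of this algebra, and make an adapted constant change of basis. This refines the blocks. Projection $\pi$ onto the new block diagonal is a homomorphism on $D$, with completely reducible image. By Lemma 1.1, the new diagonal $A_0=\pi(A_{\rm diag})$ has Galois group $\pi(D)$. It also belongs to the Lie algebra of $\pi(D)$ over $k$. So $[A_0]$ is reduced and completely reducible, and Theorem 2.3 applies with $Q=I$. ∎

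Unlike the transformation of [DW], this one may change the original diagonal blocks.

## 3. An Algebraic Reduction Matrix for the Diagonal Part

In this section, $[A]$ is completely reducible, with Katz algebra $\mathfrak G$. The form $\operatorname{tr}(F_1F_2)$ is nondegenerate on $\mathfrak G$ and on its Cartan subalgebras. Let $\operatorname{pr}:M_n(k)\to\mathfrak G$ be the orthogonal projection.

Call $X\in\mathfrak G$ *generic* if $\operatorname{ad}X$ has as many distinct eigenvalues on $M_n(\bar k)$ as a Cartan subalgebra has weights there. This is a nonempty open condition. The semisimple part of a generic $X$ separates these weights and is therefore regular. So $X$ is semisimple and its centraliser in $\mathfrak G$ is a Cartan subalgebra $\mathfrak T$. The eigenspaces of $X$ in $\bar k^n$ are the weight spaces of $\mathfrak T$.

Fix a generic $X$. For an eigenvalue $\xi$, let $m_\xi$ be its multiplicity and $\pi_\xi$ its spectral projector. Choose $w_1,w_2,\ldots\in k^n$ such that the vectors

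$$\pi_\xi w_j\qquad(1\le j\le m_\xi)\tag{3}$$

form a basis of $\bar k^n$. Let $W$ be the matrix with these columns. The group $\operatorname{Gal}(\bar k/k)$ permutes the columns, so $A_*=W'W^{-1}$ lies in $M_n(k)$.

**Theorem 3.1.** *The system with matrix*

$$A_{\rm f}=A-\operatorname{pr}(A-A_*)$$

*has finite Galois group. Its fundamental matrices are reduction matrices of $[A]$.*

*Proof.* We have $W^{-1}(\mathfrak T\otimes\bar k)W=\mathfrak t(\bar k)$, where $\mathfrak t$ is the Lie algebra of a diagonal torus. In particular, $\mathfrak t$ is spanned by integer matrices. With $\Xi=W^{-1}XW$, we get

$$X'-[A_*,X]=W\Xi'W^{-1}\in\mathfrak T.$$

Since $X'-[A,X]\in\mathfrak G$, it follows that $[A-A_*,X]\in\mathfrak G$. The matrix $A_{\rm f}-A_*$ is the component of $A-A_*$ in $\mathfrak G^\perp$. Its bracket with $X$ therefore lies in $\mathfrak G\cap\mathfrak G^\perp=0$. Thus $N:=W[A_{\rm f}]=W^{-1}(A_{\rm f}-A_*)W$ satisfies

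$$[N,h]=0,\qquad\operatorname{tr}(Nh)=0\qquad(h\in\mathfrak t).\tag{4}$$

Equations (4) define an algebraic Lie algebra. The corresponding group consists of block-diagonal matrices whose block determinants satisfy multiplicative relations. By (G2), the Katz algebra $\mathfrak G_{\rm f}$ of $[A_{\rm f}]$ centralises $\mathfrak T$ and is orthogonal to $\mathfrak T$. By Lemma 1.2, $\mathfrak G_{\rm f}\subset\mathfrak G$. Hence $\mathfrak G_{\rm f}\subset\mathfrak T\cap\mathfrak T^\perp=0$, and Lemma 1.2 concludes. ∎

## 4. Examples

### 4.1. A Nilpotent Example

Take $A_0=0$ and $A=\frac1xE_{21}+(1+\frac1x)E_{32}+\frac1xE_{31}$. Here $\delta=d/dx$. Recursion (2) gives $F_1=xE_{32}$ and $B_1=\frac1x(E_{21}+E_{32})$. It then gives $R_2=(\frac1x-1)E_{31}$ and $F_2=-xE_{31}$. The reduced form is $\frac1x(E_{21}+E_{32}+E_{31})$, so $\dim\mathfrak g=1$. The entry $(3,1)$ remains but adds no dimension. This is the "absorption" for which [DW] needs a separate step.

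### 4.2. The Size of a Reduction Matrix

For an integer $m\ge1$, let

$$A=\begin{pmatrix}0&0\\1&-1-m/x\end{pmatrix}.$$

Its diagonal is reduced and $m$ is an exponent bound. It has the rational solution $(1,y)^T$ with $y=\sum_{j=0}^m(-1)^j\frac{m!}{(m-j)!}x^{-j}$. By Lemma 1.1, every rational reduction matrix maps a constant vector to this solution. It therefore has a pole of order at least $m$. So the dependence on $\mathcal E$ is necessary.

Tori cause a second difficulty. For $m\ge 2$ even, $A=\operatorname{diag}(1+\frac1{2x},m)$ has $\mathcal E=1$ and $G=\{\operatorname{diag}(t,t^m)\}$. By Lemma 1.1, a rational reduction matrix equals, up to a constant right factor, $\operatorname{diag}(g_1,g_2)$ with $g_1^m/g_2=x^{m/2}$. Hence $|v_0(g_2)|\ge m/2$. For this reason, Theorem 6.4 leaves one diagonal factor unexpanded.

### 4.3. The Field of Constants

Let $p_1,\dots,p_m$ be the first $m$ primes. Put $f=\prod(x-p_j)$ and $J=\operatorname{diag}(-x,-f,xf)$. Let $\Omega$ be the matrix of the cross product with $u=(0,1,1)^T$, and set

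$$A=-\tfrac12J^{-1}J'+\frac{J^{-1}\Omega}{x-1}\in M_3(\mathbb Q(x)).$$

The size of $A$ is polynomial in $m$. All poles are simple, with residues of norm $O(m)$, so we can take $\mathcal E=O(m)$.

**Proposition 4.1.** *We have $G\simeq\mathrm{SO}_3$. If $[A]$ has a reduction matrix over $K(x)$, with $K$ a number field, then $[K:\mathbb Q]\ge2^m$.*

*Proof.* The second residue of the quadratic form $J$ at $p_j$ is $f'(p_j)\langle-1,p_j\rangle$; see [La, Chapter VI]. If $J$ is congruent over $K(x)$ to a constant form, these residues vanish in the Witt group of $K$. Then $K$ contains every $\sqrt{p_j}$.

We have $J'+A^TJ+JA=0$ and $\det J=(xf)^2$, so $G\subset\mathrm{SO}_3$. If $P$ is a reduction matrix over $K(x)$, then $P^TJP$ is constant by Lemma 1.1. This gives the degree bound.

The residue of $A$ at $1$ is a nonzero element of $\mathfrak{so}(J(1))$ killing the isotropic vector $u$, so it is nilpotent. Hence $G$ contains a nontrivial unipotent element. If $G\neq\mathrm{SO}_3$, it lies in a Borel subgroup and has a unique stable line, which is isotropic. By uniqueness, the corresponding submodule is defined over $\mathbb Q(x)$. Then $J\simeq\langle1,-1,-1\rangle$ over $\mathbb Q(x)$, contrary to the first paragraph. ∎

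## 5. Complexity over a Number Field

From now on, $C=\overline{\mathbb Q}$ and $k=C(x)$. Write $A=A_1/q$ with $A_1$ and $q$ polynomial of degree at most $d$, where $d\ge2$. A quantity is *polynomially bounded* if it is at most $(nd\mathcal E)^{O(1)}$. After an integer translation, $q(0)\ne0$. We take $Y\in\mathrm{GL}_n(C[[x]])$ with $Y(0)=I$, which fixes $G\subset\mathrm{GL}_n(C)$.

When $A\in M_n(K(x))$ for a number field $K$, *polynomial time* means a number of bit operations polynomial in $\mathcal E$ and in the dense size of the input, including $K$. We use freely that linear algebra over $K$ and $K(x)$, truncated series solutions and Padé approximation take polynomial time.

### 5.1. Submodules

**Lemma 5.1.** *A submodule of rank $s$ of $[A]$ has a Plücker vector whose entries are polynomials of degree at most $s|\Sigma|\mathcal E$.*

*Proof.* Let $w$ be a Plücker vector with coprime polynomial entries. For some $h$ with $h'/h\in k$, the vector $hw$ solves the $s$-th exterior power of $[A]$. By (1), the number $\operatorname{Re}\operatorname{res}_p(dh/h)+v_p(w)$ is at least $-s\mathcal E$ for $p\in\Sigma$, and at least $0$ elsewhere. Sum over $p$. The residues add up to $0$, and the $v_p(w)$ add up to $-\deg w$. ∎

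**Lemma 5.2.** *The following are computed in polynomial time over $K$, or with a polynomially bounded number of field operations over $C$:*

1. *the linear span $\mathcal A$ of $G$ in $M_n(C)$;*
2. *given a basis of a $G$-stable subspace of $C^n$, a basis of the corresponding submodule that has polynomially bounded degree and takes the given values at $0$.*

*Proof.* For the second item, change the basis matrix $V$ so that some set $\iota$ of its rows forms the identity. The matrix $YV\bigl((YV)_\iota\bigr)^{-1}$ takes the value $V$ at $0$. Its entries are quotients of Plücker coordinates, so Lemma 5.1 allows us to recover them by Padé approximation.

For the first item, view $Y$ as a solution $y$ of the system $F'=AF$. Write this system as $y'=My$, of size $m=n^2$. The smallest submodule having $y$ as a solution has solution space $Y\mathcal A$, and hence fibre $\mathcal A$ at $0$. Its annihilator is the space of rows $\ell\in k^m$ with $\ell y=0$. By Lemma 5.1 and Cramer's rule, this space is spanned by polynomial rows of degree at most $D=m|\Sigma|\mathcal E$.

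Let $\ell$ be a polynomial row of degree at most $D$ with $\ell y\ne0$. We claim that

$$v_0(\ell y)\le m(D+md)+m.\tag{5}$$

Put $\ell_0=\ell$ and $\ell_{j+1}=q(\ell_j'+\ell_jM)$, so that $\ell_{j+1}y=q(\ell_jy)'$. Let $\ell_0,\dots,\ell_{s-1}$ be a basis of the span of all the $\ell_j$, and let $\Lambda$ be the matrix with these rows. Choose an $s\times s$ submatrix $T$ with $v_0(\det T)$ minimal.

Then $T^{-1}\Lambda$ is regular at $0$, contains an identity submatrix, and has a row space stable under $\ell\mapsto\ell'+\ell M$. So $T^{-1}\Lambda y$ is a nonzero solution of a system regular at $0$, and it does not vanish there. Hence some $j<s$ satisfies $v_0(\ell_jy)\le v_0(\det T)\le m(D+md)$. This proves (5).

By (5), the relations of degree at most $D$ are found from a truncation of $y$. Normalise a basis of them by a minor of least valuation and evaluate at $0$. This gives the equations of $\mathcal A$. ∎

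The lemma also applies to $F'=[A,F]$, which has group $\operatorname{Ad}G$ and exponent bound $2\mathcal E$. In particular, it computes $\mathfrak G$ from $\mathfrak g$.

### 5.2. The Algorithm

**Theorem 5.3.** *Let $A\in M_n(K(x))$, with $K$ a number field. The following are computed in deterministic polynomial time.*

1. *A matrix $P\in\mathrm{GL}_n(K(x))$ such that $P[A]=A_0+B$, with $[A_0]$ block diagonal and completely reducible, and $B$ normal.*
2. *If $A$ is block triangular with reduced diagonal, a reduction matrix in $\mathrm{GL}_n(K(x))$.*
3. *If a basis of $\mathfrak g$ over $K$ is also given, a system over $K(x)$ whose fundamental matrices are algebraic and reduce $[A]$.*

*Proof.* **Triangularisation.** Compute $\mathcal A$ and its radical $\mathcal J$, which is the kernel of the trace form. The flag $(\mathcal J^iC^n)$ is $G$-stable, with semisimple quotients. Lemma 5.2 gives a gauge transformation, invertible at $0$, adapted to the corresponding submodules. The new system is block triangular with completely reducible diagonal. Its degree and exponent bound are polynomially bounded.

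We keep the notation $A,\Sigma,\mathcal E$ for the new system. As $Y_p$ can be chosen block triangular, $\mathcal E$ is also an exponent bound for $A_0$.

**Poles in the recursion.** Let $\mathcal P(m)$ be the space of $R\in\mathfrak n(k)$ such that $R\,dx$ has poles only in $\Sigma$, of order at most $m$. Choose $a\geq 1$ with all $S_j\in\mathcal P(a)$. Now let $Y_p$ denote a block-diagonal formal fundamental matrix of $[A_0]$.

An element of $\mathcal R$ has the form $F\mapsto Y_p\phi_0(Y_p^{-1}FY_p)Y_p^{-1}$ with $\phi_0$ constant. So its poles lie in $\Sigma$ and have order at most $4\mathcal E$. Also, $\delta F=R$ means $(Y_p^{-1}FY_p)'=Y_p^{-1}RY_p$. By (1), if $\delta F\in\mathcal P(m)$, then $F$ has poles only in $\Sigma$, of order at most $m+4\mathcal E$.

Put $c=a+8\mathcal E$ and

$$\mathcal V_j=\mathcal R\,\mathcal P\bigl((2j-2)c+a\bigr).$$

Then $\mathcal V_j\subset\mathcal P((2j-1)c)$, and the elements of $\delta^{-1}(\mathcal V_j)$ have poles of order at most $(2j-1)c$. By induction on $j$, every term of $R_j$ in (2) lies in $\mathcal P((2j-2)c+a)$. So these spaces can be used in §2.2. They have polynomially bounded dimension. They, their preimages and $\mathcal R$ are computed over $K$ by undetermined coefficients.

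**Bit sizes.** Let $\mathcal V=\mathcal V_{r-1}$. Solve one linear system over $K$ for an $\mathcal R$-linear map $\sigma:\mathcal V\to\delta^{-1}(\mathcal V)$ such that

$$\delta\sigma\delta=\delta\ \text{ on }\delta^{-1}(\mathcal V),\qquad\delta\sigma(\mathcal V_j)\subset\mathcal V_j\ \text{ for all }j.$$

A solution exists: in the notation of §2.2, project onto $\mathcal D_{r-1}$ along $\mathcal H_{r-1}$, then apply an $\mathcal R$-linear section of $\delta$.

Put $F_j=\sigma R_j$ and $B_j=(1-\delta\sigma)R_j$. These lie in $\mathfrak n_j(k)$, by $\mathcal R$-linearity. The matrix $B$ lies in $\ker(\delta\sigma)$ and is therefore normal.

Unfolding (2) writes $F_j$ and $B_j$ as sums of $2^{O(j)}$ terms. Each term is built from at most $j$ of the $S_i$ by $O(j)$ applications of $\sigma$, of $1-\delta\sigma$, and of matrix multiplication. In $\mathbb Q$-bases of the $K$-forms of the above spaces, these fixed maps have numerators and a common denominator of polynomial bit size. The same then holds for $F_j$ and $B_j$. This proves the first item.

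For the second item, replace the triangularisation by the constant change of basis of Corollary 2.4.

**The diagonal.** The Lie algebra $\mathfrak g_0$ of $G_0$ is the block-diagonal projection of $\mathfrak g$, written in the new basis. A Cartan subalgebra of $\mathfrak g_0$, with basis $(h_i)$, is computed in deterministic polynomial time by [GIR]. For some integer $0\le t\le n^5$, the element $X_0=\sum t^ih_i$ separates its weights on $M_n(C)$. We recognise it by maximising the number of eigenvalues of $\operatorname{ad}X_0$.

Lemma 5.2 gives the Katz algebra of $[A_0]$ and an element $X$ of it with $X(0)=X_0$. Specialisation cannot increase the number of distinct eigenvalues, so $X$ is generic.

In (3), each $w_j$ must avoid at most $n$ proper subspaces. We can therefore take $w_j=(1,t,\dots,t^{n-1})^T$ with $0\le t\le n^2$, choosing $t$ to maximise $\dim\sum_{i\le j}k[X]w_i$.

The matrix $A_*$ is found without extending the field. The idempotent $\varepsilon_j=\sum_{m_\xi\ge j}\pi_\xi$ of $k[X]$ comes from the squarefree factorisation of the characteristic polynomial. Let $\partial$ be the unique extension of $d/dx$ to the étale algebra $k[X]$. Then

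$$A_*\,gw_j=(gw_j)'-(\partial g)w_j\qquad(g\in k[X]\varepsilon_j),$$

and the vectors $gw_j$ span $k^n$. So linear algebra over $K(x)$ gives $A_*$, and then the matrix $A_{\rm f}$ attached to $A_0$. Return $P^{-1}[A_{\rm f}]$. Its fundamental matrices reduce $[A]$ by Theorems 3.1 and 2.3. ∎

**Remark 5.4.** For a system already in the form of §2, the matrix $P$ has poles only in $\Sigma$, of order less than $2r(a+8\mathcal E)$. By §4.2, linear growth in $\mathcal E$ is optimal.

In the third item only $\mathfrak g_0$ is used, and it can be obtained from [CS]. An implicit description of the reduction matrix is natural there, since its entries generate an extension of degree at least $|G/G^\circ|$, which can be $n!$.

## 6. Computation of a Rational Reduction Matrix

We now assume that $G$ is connected. An *operation* is a field operation or an equality test in $C$, or the computation of the roots of a polynomial of polynomially bounded degree. We also allow two *lattice computations*. The first finds the integer solutions of a linear system with coefficients in $C$. The second finds a complement of one saturated sublattice of $\mathbb Z^n$ in another. Both arise already for diagonal systems.

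In §§6.1 and 6.2, $[A]$ is completely reducible.

### 6.1. The Lie Algebra

Using Lemma 5.2, decompose $C^n$ into irreducible $\mathcal A$-modules, by taking eigenspaces of nonscalar endomorphisms and stable complements. Passing to the corresponding submodules, we may assume that $A$ is block diagonal with irreducible blocks $A_1,\dots,A_s$.

Let $\mathfrak z$ be the space of constant matrices that are scalar on each block, and put $\mathfrak s=[\mathfrak g,\mathfrak g]$. As $G$ is connected and reductive, $\mathfrak s$ is irreducible on each block. Moreover, $\mathfrak g=\mathfrak s\oplus\mathfrak z_0$ with $\mathfrak z_0\subset\mathfrak z$.

**Lemma 6.1.** *The algebra $\mathfrak g$ is computed with a polynomially bounded number of operations and one lattice computation.*

*Proof.* Lemma 5.2 gives the span of $\operatorname{Ad}G$. Let $\mathfrak h$ be the space of constant block-diagonal $M$ such that $\operatorname{ad}M$ lies in this span. It contains $\mathfrak g$ and normalises $\mathfrak s$. Derivations of $\mathfrak s$ are inner, so Schur's lemma gives $\mathfrak h\subset\mathfrak s\oplus\mathfrak z$. Hence $\mathfrak s=[\mathfrak h,\mathfrak h]$.

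The character $\prod(\det g_i)^{\lambda_i}$ is trivial on $G$ if and only if $\sum\lambda_i\operatorname{tr}A_i=\sum_pm_p/(x-p)$ for some integers $m_p$. By partial fractions, this is a linear system in integer unknowns. Then $\mathfrak z_0$ is the set of $Z\in\mathfrak z$ such that $\sum\lambda_i\operatorname{tr}Z_i=0$ for every solution $\lambda$. ∎

### 6.2. A Split Cartan Subalgebra

Compute $\mathfrak G$, $X$ and $A_{\rm f}$ as in the proof of Theorem 5.3. This takes a polynomially bounded number of operations, and the degrees are polynomially bounded. Put $\mathfrak S=[\mathfrak G,\mathfrak G]$.

Let $Q$ be the algebraic fundamental matrix of $[A_{\rm f}]$ given by Lemma 1.2. The solutions of $U'=[A_{\rm f},U]$ in $\mathfrak S\otimes\bar k$ form the $C$-Lie algebra $\mathfrak l=Q\mathfrak sQ^{-1}$. For each point $p$, embed $\bar k$ in the field of Puiseux series at $p$.

**Lemma 6.2.** *There is a polynomially bounded $c$ such that $|v_p(U)|\le c$ for all $p$ and all nonzero $U\in\mathfrak l$.*

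*Proof.* Call an algebraic function *small* if it is a root of a nonzero polynomial in $C[x][y]$ of polynomially bounded degrees. The valuations of a nonzero small function are polynomially bounded, by the Newton polygon. The eigenvalues of $X$ and $\operatorname{ad}X$ are small. By resultants, so is any rational expression of polynomially bounded degree in $x$ and one such eigenvalue.

The columns of $W$ and the rows of $W^{-1}$ attached to $\xi$ are obtained from $\pi_\xi$ by linear algebra over $k(\xi)$. So their entries are small. Likewise, each root space of $\mathfrak T$ is an eigenspace of $\operatorname{ad}X$ in $\mathfrak S\otimes\bar k$. So each root has an $\mathfrak{sl}_2$-triple $(e_0,h,f_0)$ with small entries.

Write $\tilde M=W^{-1}MW$. The matrix $\tilde h$ is an integer diagonal matrix in $\mathfrak t$, so $h\in\mathfrak l$ by (4). The coroots therefore span a Cartan subalgebra of $\mathfrak l$. Hence $\mathfrak l$ is spanned by triples $(e,h,f)=(ue_0,h,u^{-1}f_0)$, with $u\in\bar k^*$ depending on the root.

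Let $V_m$ be the eigenspace of $\tilde h$ for the integer $m$, with its standard basis. For $m>0$, the map $\tilde e^{\,m}:V_{-m}\to V_m$ is invertible. Put

$$\Phi=\prod_{m>0}\det\bigl(\tilde e^{\,m}:V_{-m}\to V_m\bigr)^m.$$

Since $\tilde e'=[N,\tilde e]$, equations (4) give

$$\Phi'/\Phi=\sum_{m\in\mathbb Z}m\operatorname{tr}(N|_{V_m})=\operatorname{tr}(N\tilde h)=0.$$

Thus $\Phi$ is a nonzero constant. It is also a homogeneous polynomial of positive degree, with integer coefficients, in the entries of $\tilde e$. So $v_p(\tilde e)\le0$, and in the same way $v_p(\tilde f)\le0$. These inequalities read

$$v_p(\tilde f_0)\le v_p(u)\le-v_p(\tilde e_0).$$

Hence $v_p\ge-c$ on $\mathfrak l$ for a polynomially bounded $c$.

Finally, if $U\in\mathfrak l$ is nonzero, then $\operatorname{tr}(UU_1)$ is a nonzero constant for some $U_1\in\mathfrak l$. This gives $v_p(U)\le c$. ∎

**Proposition 6.3.** *With a polynomially bounded number of operations, one computes a basis of a Cartan subalgebra of $\mathfrak S$ whose elements have polynomially bounded degree and act on $\mathfrak S$ with eigenvalues in $C$.*

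*Proof.* **Local lattices.** Fix $p$, and let $\gamma$ be the automorphism $z^\rho\mapsto\exp(2\pi i\rho)z^\rho$ of the Puiseux series. As $Q$ lies in the torsor, $\gamma(Q)=Qg$ for some $g\in G$ of finite order. Since $G$ is connected, $g$ lies in a maximal torus. So the fixed algebra $\mathfrak l^\gamma$ contains a Cartan subalgebra of $\mathfrak l$. By conjugacy, every Cartan subalgebra $\mathfrak c$ of $\mathfrak l^\gamma$ is one of $\mathfrak l$.

Choose such a $\mathfrak c$ and root vectors $e_\alpha\in\mathfrak l$. They are eigenvectors of $\gamma$, and the eigenvalue depends multiplicatively on $\alpha$. Define a linear form $\theta$ on the root lattice by $\theta(\alpha)=v_p(e_\alpha)$ for the simple roots. Then every $z^{-\theta(\alpha)}e_\alpha$ is fixed by $\gamma$. Put

$$\mathcal L_p=C[[z]]\,\mathfrak c\ \oplus\ \bigoplus_\alpha C[[z]]\,z^{-\theta(\alpha)}e_\alpha\ \subset\ \mathfrak S\otimes_kC((z)).$$

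The rescaling changes neither the structure constants nor the trace form. So $\mathcal L_p$ is a self-dual lattice, isomorphic as a Lie algebra to $\mathfrak s\otimes C[[z]]$. By Lemma 6.2, its elements have polynomially bounded pole order. If $p$ is not a pole of $A_{\rm f}\,dx$, then $Q\in\mathrm{GL}_n(C[[z]])$, and $\mathcal L_p$ consists of the elements regular at $p$.

**Global sections.** The $\mathcal L_p$ define a bundle of Lie algebras $\mathcal L$ on $\mathbb P^1$, associated with a principal $\operatorname{Aut}(\mathfrak s)$-bundle. Let $\mathfrak q\subset\mathfrak S$ be its $C$-Lie algebra of global sections. We claim that a basis of any Cartan subalgebra of $\mathfrak q$ is a basis of a Cartan subalgebra of $\mathfrak S$, with constant eigenvalues. To check this, we may extend the constants to $\mathbb C$.

As $\mathbb P^1$ is simply connected, the structure group reduces to the adjoint group. By Grothendieck's theorem [Gr], a principal bundle on $\mathbb P^1$ with connected reductive group reduces to a maximal torus. Hence

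$$\mathcal L=(\mathfrak c_0\otimes\mathcal O)\oplus\bigoplus_\alpha\mathcal L_\alpha,\qquad\mathfrak q=\mathfrak c_0\oplus\bigoplus_\alpha H^0(\mathcal L_\alpha),$$

where the $\mathcal L_\alpha$ are root line bundles. The algebra $\mathfrak c_0$ is a Cartan subalgebra of $\mathfrak q$, and the claim holds for it.

By Chevalley's conjugacy theorem [Bo, VII, §3], every Cartan subalgebra of $\mathfrak q$ is the image of $\mathfrak c_0$ under a product of maps $\exp\operatorname{ad}u$ with $u\in H^0(\mathcal L_\alpha)$. These maps extend to automorphisms of $\mathfrak S$. The claim follows.

**Cost.** Let $p$ be a pole of $A_{\rm f}\,dx$. The connection $\nabla$ induced by $A_{\rm f}$ on $\mathfrak S$, written in the coordinate $z$, is regular singular because its solutions are algebraic. By [GL], the vectors $(z\nabla)^ib$, for $b$ in a basis of $\mathfrak S$ and $0\le i<\dim\mathfrak S$, span a $z\nabla$-stable lattice. In a basis extracted from them, the system has a simple pole and polynomially bounded degree.

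No logarithms occur, so the eigenvalues of the residue are valuations of solutions in this basis. They are polynomially bounded by Lemma 6.2, and their integer differences are found by equality tests. The Frobenius recurrence then gives a basis of $\gamma$-eigenvectors of $\mathfrak l$, to any polynomially bounded precision, at polynomially bounded cost.

By Lemma 6.2, such truncations determine the structure constants of $\mathfrak l$. We obtain $\mathfrak c$ by [GIR], and then the $e_\alpha$ and $\theta$ by diagonalisation.

By self-duality, an element $U\in\mathfrak S$ lies in $\mathcal L_p$ if and only if $\operatorname{tr}(Ub)\in C[[z]]$ for every basis element $b$ of $\mathcal L_p$. With the bound on poles, this gives $\mathfrak q$ by a linear system of polynomially bounded size. A last use of [GIR] gives a Cartan subalgebra of $\mathfrak q$. ∎

### 6.3. The Full Reduction

**Theorem 6.4.** *Let $A\in M_n(\overline{\mathbb Q}(x))$ have degree at most $d$, exponent bound $\mathcal E$ and connected Galois group. With $(nd\mathcal E)^{O(1)}$ operations and two lattice computations, one obtains a reduction matrix*

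$$P_0\prod_p(x-p)^{m_p}\in\mathrm{GL}_n(\overline{\mathbb Q}(x)),$$

*where the $m_p$ are integer diagonal matrices. The degree of $P_0$ and the number of points $p$ are at most $(nd\mathcal E)^{O(1)}$.*

*Proof.* The algorithm of the first item of Theorem 5.3 uses a polynomially bounded number of field operations. By Theorem 2.3, it remains to reduce the diagonal, whose group is a quotient of $G$ and so is connected. We are thus in the setting of §§6.1 and 6.2.

From Proposition 6.3, linear algebra over $k$ gives Chevalley generators $e_i,f_i$ of $\mathfrak S$ and a highest weight vector $w$ in each block. In each block, choose a basis among the vectors $f_{i_1}\cdots f_{i_t}w$ with $t<n$, by applying the $f_i$ to the vectors already chosen. In this basis the generators have constant matrices.

We obtain a block-diagonal $P_1$ of polynomially bounded degree such that $P_1^{-1}\mathfrak SP_1=\mathfrak m(k)$. Here $\mathfrak m$ is a constant semisimple Lie algebra whose coroots are diagonal.

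Put $M=P_1[A]$. Its Katz algebra is $\mathfrak g_1(k)$, with $\mathfrak g_1=\mathfrak m\oplus\mathfrak z_0$. The space $\mathfrak m(k)$ is stable under both $d/dx$ and $d/dx-\operatorname{ad}M$. So $M$ normalises it, and $M\in(\mathfrak m\oplus\mathfrak z)(k)$ by Schur's lemma.

Let $H$ be the connected group with Lie algebra $\mathfrak m\oplus\mathfrak z$. Take a fundamental matrix $Z\in H(L)$ of $[M]$. Since $Z$ normalises $\mathfrak g_1(L)$, the Galois group is the connected normal subgroup $G_1$ of $H$ with Lie algebra $\mathfrak g_1$.

Let $T$ be the diagonal maximal torus of $H$. The group $T\cap G_1$ contains and centralises a maximal torus of the connected reductive group $G_1$, so it equals that torus. A complement of its cocharacter lattice in that of $T$ gives a subtorus $T_1$ with $H=T_1\ltimes G_1$. This is the second lattice computation.

Write $Z=\Delta Z_1$ with $\Delta\in T_1(L)$ and $Z_1\in G_1(L)$. The Galois group fixes $\Delta$, so $\Delta\in T_1(k)$. Moreover,

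$$\Delta[M]=Z_1'Z_1^{-1}\in\mathfrak g_1(k),$$

so $\Delta$ reduces $[M]$.

Finally, $\Delta'\Delta^{-1}$ is the component of $M$ in the Lie algebra of $T_1$, along $\mathfrak g_1$. We compute this component by linear algebra. If $m_p$ is its residue at $p\in C$, then $\Delta=\prod_p(x-p)^{m_p}$ up to a constant factor, which does not affect reduction. ∎

By Lemma 1.1, connectedness is necessary for a reduction matrix to exist over $\overline{\mathbb Q}(x)$. Theorem 6.4 therefore covers every system that has one.
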